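\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{R}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\madm}{m_{\mathrm{ADM}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Penrose inequality via a uniformly elliptic equation]
{The Riemannian Penrose Inequality\\ via a Uniformly Elliptic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monotonicity formulas, quasilinear elliptic equations, ADM mass, Penrose inequality.}

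\begin{document}

\begin{abstract}
We give a short proof of the three--dimensional Riemannian Penrose inequality
for a connected horizon. It uses a smooth solution of a uniformly elliptic
equation, along whose level sets a Geroch--type monotonicity formula holds with
no error term. Neither weak flows nor $p$--harmonic functions are needed.
\end{abstract}

\maketitle

\section{A monotonicity formula for a uniformly elliptic equation.}

A level set argument makes two demands on the equation that drives it. The
equation must be special enough to produce a monotone quantity, and its
solutions must be regular enough to justify the computation. These demands have
been hard to reconcile in the case of the \emph{Riemannian Penrose inequality}
\[
\madm\,\geq\,\sqrt{\frac{|\pa M|}{16\pi}}\,,
\]
which bounds the mass of an asymptotically flat $3$--manifold with nonnegative
scalar curvature in terms of the area of its horizon. Geroch~\cite{Ger} and
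Jang--Wald~\cite{JW} showed that it would follow from a smooth inverse mean
curvature flow. Huisken and Ilmanen~\cite{HI} proved it for a connected horizon
by developing a weak theory of that flow. Bray~\cite{Bray} treated several
black holes with a conformal flow of metrics, a method recently carried to all
dimensions by Bi and Zhu~\cite{BZ}.

The work closest to ours is that of Agostiniani, Mantegazza, Mazzieri and
Oronzio~\cite{AMMO}. Building on~\cite{AMO}, they replace the weak flow by
$p$--harmonic functions, which approximate it as $p\to1$ (Moser~\cite{Mos}).
These functions are only $C^{1,\beta}$, so Sard's theorem does not apply to
them. In~\cite{AMMO} the equation is therefore perturbed, monotonicity is
proved up to an error, and two limits are taken, first in the perturbation and
then in $p$. The asymptotic expansion of $p$--capacitary
potentials~\cite{BFM1} is a further input. Later developments
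include~\cite{HMT,BPP}, and~\cite{BFM2}, where the weak flow is combined with
harmonic functions to reach the optimal decay assumptions.

Our purpose is to show that smoothness and exact monotonicity can be had at the
same time. If $u>0$ is $p$--harmonic, then $r=u^{-(p-1)/(3-p)}$ solves
\[
\dive\Big(\frac{a(|\na r|)}{r^2}\,\frac{\na r}{|\na r|}\Big)=0
\]
with $a(s)=s^{p-1}$. This form of the equation is due to Jezierski and
Kijowski~\cite{JK1,JK2}; see also Hirsch, Miao and Tam~\cite{HMT}. We observe
that the monotonicity computation never differentiates the exponent. It
therefore works for any function $a$ with $0<sa'(s)/a(s)\leq1$. We choose an
$a$ that is close to $1$, as for inverse mean curvature flow, but makes the
equation uniformly elliptic. Its solutions come from textbook theory, and there
is no approximate monotonicity formula to prove. A single parameter remains,
and it is sent to zero only in a final inequality between numbers.

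The new ingredient is this choice of equation. The monotone quantity, the
cut--off near critical points and the differential inequality at infinity are
adapted from~\cite{AMO,AMMO}. For the joint use of the Bochner, Gauss and
Gauss--Bonnet formulas on level sets, see also Stern~\cite{Stern}. The
connectedness argument and the comparison with the Euclidean Willmore energy
follow~\cite{HI}, and the rescaling argument at infinity is in the manner of
Kichenassamy and V\'eron~\cite{KV}. All these steps are proved below. We quote
only classical elliptic theory, the existence of the ADM mass, and the standard
description of an exterior region.

\subsection{Setting and preliminaries.}

In this section $(M,g)$ is a smooth, complete, simply connected Riemannian
$3$--manifold with one end, compact connected boundary, and scalar curvature
$\Sc\geq0$. Fix $\ep\in(0,1)$ and set, for $s\geq 0$,
\[
b(s)=\ep+\frac{1}{\sqrt{s^2+\ep^2}}\,,\qquad a(s)=s\,b(s)\,,\qquad
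\theta(s)=\frac{a'(s)}{b(s)}\,.
\]
Since $a'(s)=\ep+\ep^2(s^2+\ep^2)^{-3/2}$, we have
\begin{equation}\label{eq:ab}
\ep\leq a'\leq b\leq\ep+\frac1\ep\,,\qquad 0<\theta\leq1\,,\qquad
1-\theta(s)\leq\frac{s^2}{\ep^2}\,,\qquad s\,a(s)\geq s-\ep\,.
\end{equation}
Suppose that $r$ is a smooth positive solution of
\begin{equation}\label{eq:pb}
\begin{cases}
\dive\big(r^{-2}\,b(|\na r|)\,\na r\big)=0 & \text{in } M,\\
r=1 & \text{on } \pa M,\\
r\to+\infty & \text{at infinity.}
\end{cases}
\end{equation}
Such a solution is constructed in Section~\ref{sec:RPI} when $M$ is
asymptotically flat. We may read~\eqref{eq:pb} as a linear equation for $r$
with the smooth positive coefficient $r^{-2}b(|\na r|)$. The strong maximum
principle and Hopf's lemma then show that $r$ has no interior local extrema,
that $r>1$ in the interior, and that $1$ is a regular value. By Sard's theorem,
almost every value is regular.

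Write $s=|\na r|$ and $\Sigma_t=\{r=t\}$. Where $s>0$, let $\nu=\na r/s$, and
let $h$, $\mathring h$, $H=\dive\nu$ and $K$ be the second fundamental form,
its trace--free part, the mean curvature and the Gauss curvature of the level
sets. Let $\na^\top$ be the tangential gradient, and put
$s_\nu=\pa_\nu s=\na^2r(\nu,\nu)$, so that $\Delta r=sH+s_\nu$. With
$\theta=\theta(s)$, the equation expands to
\begin{equation}\label{eq:nondiv}
\Delta r-(1-\theta)\,\na^2r(\nu,\nu)=\frac{2s^2}{r}\,,
\end{equation}
where $(1-\theta)\,\nu\otimes\nu$ is a smooth function of $\na r$ that vanishes
at $\na r=0$. Equivalently, where $s>0$,
\begin{equation}\label{eq:E}
E:=H-\frac{2s}{r}=-\theta\,\frac{s_\nu}{s}\,.
\end{equation}
By the divergence theorem, the field $r^{-2}b(s)\na r$ has the same outward
flux $\Phi$ through all closed surfaces enclosing $\pa M$. In particular,
\begin{equation}\label{eq:flux}
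\int_{\Sigma_t}a(s)\,d\sigma=\Phi\,t^2\qquad\text{for every regular value }t.
\end{equation}
On $\{s>0\}$ we consider the vector field
\[
X=\na s-(\Delta r)\,\nu+\frac{s^2}{r}\,\nu\,,
\]
and for a regular value $t$ we define
\begin{equation}\label{eq:F}
F(t)=4\pi t+\int_{\Sigma_t}\langle X,\nu\rangle\,d\sigma
=4\pi t+\int_{\Sigma_t}\Big(\frac{s^2}{t}-sH\Big)\,d\sigma\,.
\end{equation}

\begin{theorem}[Monotonicity]\label{thm:mono}
Let $(M,g)$ and $r$ be as above. If $1\leq t\leq T$ are regular values of $r$,
then
\begin{equation}\label{eq:mono}
F(T)-F(t)\,\geq\,\frac34\int_t^T\!d\tau\int_{\Sigma_\tau}E^2\,d\sigma\,\geq\,0\,.
\end{equation}
\end{theorem}

We first compute away from the critical set, and then show that this set can
only help.

\subsection{The computation away from critical points.}

On $\{s>0\}$ we have Bochner's formula and the decomposition of the Hessian,
\begin{align*}
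s\,\Delta s&=|\na^2r|^2-|\na s|^2+s\,\pa_\nu\Delta r+s^2\Ric(\nu,\nu)\,,\\
|\na^2r|^2-|\na s|^2&=s^2|h|^2+|\na^\top s|^2\,.
\end{align*}
As $\dive((\Delta r)\nu)=\pa_\nu\Delta r+H\Delta r$, the third derivatives
cancel in $\dive X$, and
\begin{equation}\label{eq:raw}
\dive X=s|h|^2+\frac{|\na^\top s|^2}{s}+s\,\Ric(\nu,\nu)-H\Delta r
+\frac{2ss_\nu}{r}+\frac{s^2H}{r}-\frac{s^3}{r^2}\,.
\end{equation}
Insert $\Delta r=sH+s_\nu$, the Gauss equation
$2\Ric(\nu,\nu)=\Sc-2K+H^2-|h|^2$, and $|h|^2=|\mathring h|^2+H^2/2$. This gives
\[
\dive X=s\Big(\frac{\Sc}{2}-K+\frac{|\mathring h|^2}{2}
+\frac{|\na^\top s|^2}{s^2}-\frac{E^2}{4}\Big)-E\,s_\nu\,.
\]
So far the equation has not been used. By~\eqref{eq:E}, the last term is
$-Es_\nu=sE^2/\theta\geq sE^2$, and it does not matter that $\theta$ varies
from point to point. Hence
\begin{equation}\label{eq:div}
\dive X\,\geq\,s\Big(\frac34\,E^2-K\Big)\qquad\text{on }\{s>0\}.
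\end{equation}

\subsection{Proof of Theorem~\ref{thm:mono}.}

We begin by checking that $\Sigma_\tau$ is connected for each regular value
$\tau>1$. Since $r$ is proper and has no interior minimum, every component of
$\{r<\tau\}$ meets the connected set $\pa M$. Since $r$ has no interior
maximum, every component of $\{r>\tau\}$ is unbounded, and $M$ has one end. So
both sets are connected. If $\Sigma_\tau$ had two components, we could cross
the first, travel in $\{r>\tau\}$, cross the second, and return in
$\{r<\tau\}$. The resulting loop would meet a closed surface transversally in
exactly one point, which is impossible in a simply connected manifold. Thus
$\Sigma_\tau$ is connected, and the Gauss--Bonnet theorem gives
\begin{equation}\label{eq:GB}
\int_{\Sigma_\tau}K\,d\sigma\leq4\pi\,.
\end{equation}

Let $D=\{t\leq r\leq T\}$. The Hessian of $r$ is bounded on this compact set,
and hence so are $s_\nu$ and $sH$. By~\eqref{eq:ab} and~\eqref{eq:nondiv}, we
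also have $|\Delta r|\leq Cs^2$. From~\eqref{eq:raw} and the definition of $X$
it follows that, on $D\cap\{s>0\}$,
\begin{equation}\label{eq:lower}
\dive X\geq-C\,,\qquad
\langle X,\na s\rangle=|\na s|^2+\Big(\frac{s^2}{r}-\Delta r\Big)s_\nu\geq-Cs^2\,.
\end{equation}
Take a smooth nondecreasing function $\eta$ with $\eta=0$ on $[0,1]$ and
$\eta=1$ on $[2,\infty)$. The field $\eta(\ell s)X$ is smooth on $D$, and for
large $\ell$ it equals $X$ on $\pa D$. The divergence theorem gives
\[
F(T)-F(t)-4\pi(T-t)=\int_D\eta(\ell s)\dive X\,d\mu
+\int_D\ell\,\eta'(\ell s)\,\langle X,\na s\rangle\,d\mu\,.
\]
The second integrand is supported in $\{s\leq2/\ell\}$, so it is at least
$-C/\ell$ by~\eqref{eq:lower}. The first is bounded below uniformly in $\ell$.
Fatou's lemma, the coarea formula and Sard's theorem therefore yield
\[
F(T)-F(t)-4\pi(T-t)\,\geq\int_{D\cap\{s>0\}}\!\!\dive X\,d\mu
=\int_t^T\!d\tau\int_{\Sigma_\tau}\frac{\dive X}{s}\,d\sigma\,.
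\]
Now~\eqref{eq:mono} follows from~\eqref{eq:div} and~\eqref{eq:GB}.\qed

\section{Proof of the Penrose inequality for a connected horizon}\label{sec:RPI}

We now apply Theorem~\ref{thm:mono} between the horizon and infinity. We first
fix the decay conditions and recall the definition of the mass.

\begin{definition}
Let $\alpha\in(0,1)$. A smooth complete Riemannian $3$--manifold with one end
is \emph{$C^{1,\alpha}_1$--asymptotically flat} if the complement of a compact
set has a chart $x$ onto the exterior of a ball in $\R^3$, in which
$g_{ij}=\delta_{ij}+\gamma_{ij}$ and
\[
|\gamma|+|x|\,|\pa\gamma|+|x|^{1+\alpha}\,[\pa\gamma]_{\alpha;B(x,|x|/2)}
=O(|x|^{-1})\,.
\]
Here $[\,\cdot\,]_{\alpha;B}$ is the H\"older seminorm on the ball $B$.
\end{definition}

We write $\rho=|x|$ and $S_\lambda=\{\rho=\lambda\}$, and we denote by
$M_\lambda$ the compact region between $\pa M$ and $S_\lambda$. The ADM mass is
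\begin{equation}\label{eq:adm}
\madm=\lim_{\lambda\to\infty}\frac1{16\pi}\int_{S_\lambda}
(\pa_j\gamma_{ij}-\pa_i\gamma_{jj})\,\frac{x^i}{|x|}\,d\sigma_{\mathrm{eucl}}\,.
\end{equation}
When $\Sc\geq0$, the limit exists and is independent of the
chart~\cite{Bar,Chr}. It is finite because $\pa\gamma=O(\rho^{-2})$.

\begin{theorem}[Riemannian Penrose inequality]\label{thm:RPI}
Let $(M,g)$ be a complete connected Riemannian $3$--manifold with one end and
with smooth, compact, connected boundary. Suppose that
\begin{enumerate}
\item[(i)] the scalar curvature is nonnegative;
\item[(ii)] $(M,g)$ is $C^{1,\alpha}_1$--asymptotically flat;
\item[(iii)] $\pa M$ is minimal, and $M$ contains no other closed minimal surface.
\end{enumerate}
Then
\[
\madm\,\geq\,\sqrt{\frac{|\pa M|}{16\pi}}\,.
\]
\end{theorem}

\begin{remark}
This is the main theorem of~\cite{AMMO}, except that the hypothesis
$\Ric\geq-C|x|^{-2}g$ made there is not needed. That it can be dropped is
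already known~\cite{BFM2}. Like~\cite{AMMO}, we do not treat the equality case,
for which see~\cite{HI,Bray}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:RPI}]
We use two classical facts. The first is~\cite[Lemma~4.1]{HI}, a statement
about minimal surfaces that involves the end only through the mean convexity of
large coordinate spheres.

\smallskip
\noindent\textbf{(A)} \emph{Under {\rm(ii)} and {\rm(iii)}, $M$ is
diffeomorphic to $\R^3$ minus an open ball, and every smooth closed surface
enclosing $\pa M$ has area at least $|\pa M|$.}
\smallskip

The second is the Ladyzhenskaya--Ural'tseva theory of uniformly elliptic
equations; see \cite[Chapter~4]{LU} or~\cite[Chapters~13--15]{GT}, in
particular~\cite[Theorem~15.11]{GT}.

\smallskip
\noindent\textbf{(B)} \emph{Let $\Omega\subset\R^3$ be a smooth bounded domain.
Let $A(x,z,\xi)$ be a smooth $\R^3$--valued function on
$\overline\Omega\times\R\times\R^3$ such that, for some $\Lambda\geq1$,
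\[
\pa_{\xi_j}A^i\,\zeta_i\zeta_j\geq\Lambda^{-1}|\zeta|^2,\qquad
|\pa_\xi A|\leq\Lambda,\qquad |A|+|\pa_xA|+|\pa_zA|\leq\Lambda|\xi|\,.
\]
Then $\dive A(x,v,Dv)=0$ has a solution $v\in C^\infty(\overline\Omega)$ for
any smooth Dirichlet data. Smooth solutions satisfy interior $C^{1,\beta}$
estimates in terms of $\Lambda$ and $\sup|v|$, and global ones in terms of
these, $\Omega$, and the $C^2$ norm of the data.}
\smallskip

Higher estimates then follow from Schauder theory. By~(A), we may regard
$M_\lambda$ as a domain in $\R^3$. Our equation corresponds to
$A^i=\sqrt{\det g}\;z^{-2}\,b(|\xi|_g)\,g^{ij}\xi_j$. The differential of
$\xi\mapsto b(|\xi|)\xi$ has eigenvalues $b$ and $a'$. So, by~\eqref{eq:ab},
the hypotheses of~(B) hold once $z^{-2}$ is replaced, outside a given compact
interval of $(0,\infty)$, by a smooth positive function that is constant for
large $|z|$. The constant $\Lambda$ depends only on $\ep$, this truncation, and
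$C^1$ bounds for $g$ and $g^{-1}$.

\begin{lemma}\label{lem:ex}
There is $L\geq4$, independent of $\ep\in(0,1)$, such that
problem~\eqref{eq:pb} has a smooth solution with
\begin{equation}\label{eq:bounds}
\frac{\rho}{2L}\,\leq\, r\,\leq\, C_\ep\,\rho\qquad\text{on }\{\rho\geq L\}.
\end{equation}
\end{lemma}

\begin{proof}
For a number $\vartheta\in[0,1]$ and a function $f>0$ with $\na f\neq0$, set
\[
Q_\vartheta f=\Delta f-(1-\vartheta)\frac{\na^2f(\na f,\na f)}{|\na f|^2}
-\frac{2|\na f|^2}{f}\,.
\]
This operator is homogeneous of degree one and nondecreasing in $\na^2f$. For
$\psi_\pm=\rho\pm\sqrt\rho$, asymptotic flatness gives
\[
Q_\vartheta\psi_\pm=\vartheta\,\psi_\pm''+\frac{2\psi_\pm'}{\rho}
-\frac{2(\psi_\pm')^2}{\psi_\pm}+O(\rho^{-2})
=\pm\Big(1-\frac\vartheta4\Big)\rho^{-3/2}+O(\rho^{-2})\,,
\]
uniformly in $\vartheta$. Choose $L\geq4$ such that
$Q_\vartheta\psi_+>0>Q_\vartheta\psi_-$ on $\{\rho\geq L\}$ for all
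$\vartheta\in[0,1]$.

For each integer $j>2L$, apply~(B) on $M_j$, with $z^{-2}$ unchanged on
$[1,j]$ and with data $1$ on $\pa M$ and $j$ on $S_j$. The solution $r_j$ takes
values in $[1,j]$ by the maximum principle, so it solves the original equation.
Suppose that $r_j/\psi_+$ had a local minimum, of value $c$, at a point of
$\{L<\rho<j\}$. At that point $r_j$ and $c\psi_+$ would agree to first order,
with $\na^2r_j\geq c\na^2\psi_+$. Taking for $\vartheta$ the value of
$\theta(|\na r_j|)$ there, we would get from~\eqref{eq:nondiv} the
contradiction $0=Q_\vartheta r_j\geq c\,Q_\vartheta\psi_+>0$. For the same
reason $r_j/\psi_-$ has no local maximum in this region. Since
$\rho/2\leq\psi_-\leq\rho\leq\psi_+\leq2\rho$, the values on $S_L$ and $S_j$
give
\[
\frac{\rho}{2L}\,\leq\, r_j\,\leq\,\max\big\{2,\max_{S_L}r_j\big\}\,\rho
\qquad\text{on }\{L\leq\rho\leq j\}.
\]

The function $u_j=1/r_j\in(0,1]$ equals $1$ on $\pa M$ and solves the linear
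equation $\dive(b(|\na r_j|)\na u_j)=0$, whose coefficient lies in
$[\ep,\ep+1/\ep]$. The boundary H\"older estimate~\cite[Theorem~8.27]{GT} gives
$u_j\geq1/2$ on a collar of $\pa M$ independent of $j$. Harnack's
inequality~\cite[Corollary~8.21]{GT} then gives $r_j\leq C_\ep$ on $M_L$.

Thus the $r_j$ are locally uniformly bounded. The interior estimates, followed
by the global ones on $M_L$, bound all their derivatives on compact subsets of
$M$. A subsequence converges smoothly on such sets to the required solution.
\end{proof}

Until further notice $\ep$ is fixed and $r$ is this solution. For
$y\in\R^3\setminus\{0\}$ and large $\lambda$, put
\[
r^\lambda(y)=\frac{r(\lambda y)}{\lambda}\,,\qquad
\gamma^\lambda_{ij}(y)=\gamma_{ij}(\lambda y)\,,\qquad
g^\lambda=\delta+\gamma^\lambda\,.
\]
By~(ii), $\lambda\gamma^\lambda$ is bounded in $C^{1,\alpha}$ on compact sets.
The rescaling preserves the length of the gradient. Hence $r^\lambda$ solves
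the same equation for the metric $g^\lambda$, with the same $\ep$ and the same
flux $\Phi$.

\begin{lemma}\label{lem:asy}
There is $\kappa>0$ such that $r^\lambda\to\kappa|y|$ in
$C^2_{\mathrm{loc}}(\R^3\setminus\{0\})$ as $\lambda\to\infty$, and
\begin{equation}\label{eq:kappa}
\Phi=4\pi\,\frac{b(\kappa)}{\kappa}\,.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:bounds}, (B) and the Schauder estimates for~\eqref{eq:nondiv}, the
functions $r^\lambda$ are bounded in $C^{2,\beta}$ on each compact set, for
some $\beta>0$. So every sequence $\lambda_i\to\infty$ has a subsequence along
which $r^{\lambda_i}$ converges in $C^2_{\mathrm{loc}}$ to a positive solution
$v$ of the Euclidean equation.

Let $\kappa_+$ and $\kappa_-$ be the upper and lower limits of $r/\rho$ at
infinity. They are positive and finite by~\eqref{eq:bounds}. Choose points
$x_i\to\infty$ with $r(x_i)/|x_i|\to\kappa_+$, and take $\lambda_i=|x_i|$. The
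limit satisfies $v\leq\kappa_+|y|$, with equality somewhere on the unit sphere.
The function $\kappa_+|y|$ also solves the Euclidean equation, so the
difference solves a linear elliptic equation with locally bounded coefficients.
By the strong maximum principle, $v=\kappa_+|y|$. Passing to the limit in the
flux through the unit sphere gives $\Phi=4\pi b(\kappa_+)/\kappa_+$.

The same argument gives $\Phi=4\pi b(\kappa_-)/\kappa_-$. As $b(s)/s$ is
strictly decreasing, $\kappa_+=\kappa_-=:\kappa$. Every subsequential limit of
$r^\lambda$ is therefore $\kappa|y|$.
\end{proof}

It follows that all large values $t$ are regular. Moreover, with
$\lambda=t/\kappa$, the surfaces
$\widetilde\Sigma_t=\lambda^{-1}\Sigma_t=\{r^\lambda=\kappa\}$ are radial
graphs that converge in $C^2$ to the unit sphere as $t\to\infty$. We claim that
\begin{equation}\label{eq:claim}
\lim_{t\to\infty}F(t)\,\leq\,8\pi\kappa\,\madm\,.
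\end{equation}
We postpone the proof of the claim, and first derive the theorem from it.

Since $\pa M$ is minimal, \eqref{eq:F} gives $F(1)\geq4\pi$. By~(A),
Theorem~\ref{thm:mono} applies, so $4\pi\leq8\pi\kappa\,\madm$. Hence
$\madm>0$ and $1/\kappa\leq2\madm$. As $b(\kappa)\leq\ep+1/\kappa$,
formula~\eqref{eq:kappa} yields
\begin{equation}\label{eq:upper}
\Phi\,\leq\,16\pi\,\madm^2+8\pi\ep\,\madm\,.
\end{equation}
On the other hand, the flux almost dominates the area of the horizon.

\begin{lemma}\label{lem:area}
For every $\ep\in(0,1)$ we have
$|\pa M|\leq(1+\sqrt\ep\,)^2\,\Phi+\sqrt\ep\;\mathrm{Vol}(M_{4L})$.
\end{lemma}

\begin{proof}
By~\eqref{eq:bounds}, the region $N=\{1<r<1+\sqrt\ep\,\}$ lies in $M_{4L}$.
Using~(A), the coarea formula, the inequality $s\leq s\,a(s)+\ep$
and~\eqref{eq:flux}, we find
\begin{align*}
\sqrt\ep\,|\pa M|&\leq\int_1^{1+\sqrt\ep}|\Sigma_t|\,dt=\int_Ns\,d\mu
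\leq\int_Ns\,a(s)\,d\mu+\ep\,\mathrm{Vol}(M_{4L})\\
&=\Phi\int_1^{1+\sqrt\ep}t^2\,dt+\ep\,\mathrm{Vol}(M_{4L})\,.
\end{align*}
It remains to divide by $\sqrt\ep$.
\end{proof}

Combining the lemma with~\eqref{eq:upper}, we obtain
\[
|\pa M|\,\leq\,(1+\sqrt\ep\,)^2\big(16\pi\,\madm^2+8\pi\ep\,\madm\big)
+\sqrt\ep\;\mathrm{Vol}(M_{4L})\,.
\]
Since $L$ does not depend on $\ep$, letting $\ep\to0$ gives
$|\pa M|\leq16\pi\,\madm^2$, which is the Penrose inequality.

\smallskip

We return to claim~\eqref{eq:claim}, with $\ep$ fixed. Completing the square
in~\eqref{eq:F}, we have
\[
F(t)=G(t)+\frac t4\int_{\Sigma_t}E^2\,d\sigma\,,\qquad\text{where}\qquad
G(t)=\frac t4\Big(16\pi-\int_{\Sigma_t}H^2\,d\sigma\Big)\,.
\]
For large $t$ the function $F$ is smooth, and
$F'\geq\frac34\int_{\Sigma_t}E^2\,d\sigma$ by Theorem~\ref{thm:mono}. Hence
$F\leq G+tF'$, that is, $(F/t)'\geq-G/t^2$. By Lemma~\ref{lem:asy}, as
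$t=\kappa\lambda\to\infty$ we have $|\Sigma_t|/\lambda^2\to4\pi$, while
$s\to\kappa$ and $\lambda H\to2$ uniformly on $\Sigma_t$. So~\eqref{eq:F} gives
$F(t)/t\to4\pi+4\pi-8\pi=0$. Integrating from $t$ to infinity, we get
\[
F(t)\,\leq\,t\int_t^\infty\frac{G(\tau)}{\tau^2}\,d\tau\,\leq\,\sup_{\tau\geq t}G(\tau)\,.
\]
The claim is thus a consequence of the following lemma.

\begin{lemma}\label{lem:will}
We have $\ \limsup_{t\to\infty}G(t)\leq8\pi\kappa\,\madm$.
\end{lemma}

\begin{proof}
Write $W(\Sigma,g)=\int_\Sigma H_g^2\,d\sigma_g$ and $\lambda=t/\kappa$. By
scale invariance, $W(\Sigma_t,g)=W(\widetilde\Sigma_t,g^\lambda)$. For a metric
$\delta+\gamma$, the density of $H_g^2\,d\sigma_g$ with respect to Euclidean
area is a smooth function of $\gamma$, $\pa\gamma$, and the Euclidean normal
and second fundamental form. Since $\gamma^\lambda=O(\lambda^{-1})$ in $C^1$,
Taylor's formula gives
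\[
W(\widetilde\Sigma_t,g^\lambda)=W(\widetilde\Sigma_t,\delta)
+\mathcal L_{\widetilde\Sigma_t}(\gamma^\lambda)+O(\lambda^{-2})\,,
\]
where $\mathcal L_\Sigma(\gamma)$ is the integral over $\Sigma$ of the part of
the density that is linear in $(\gamma,\pa\gamma)$. The first term is at least
$16\pi$, because $H^2\geq4K$ in $\R^3$ and $\widetilde\Sigma_t$ is a sphere. As
for the second, $\widetilde\Sigma_t\to\mathbb S^2$ in $C^2$, while the tensors
$\lambda\gamma^\lambda$ and their first derivatives are bounded and
equicontinuous near $\mathbb S^2$. We may therefore replace
$\widetilde\Sigma_t$ by $\mathbb S^2$ in it, at a cost $o(\lambda^{-1})$, and
obtain
\begin{equation}\label{eq:W}
W(\Sigma_t,g)\,\geq\,16\pi+\mathcal L_{\mathbb S^2}(\gamma^\lambda)+o(\lambda^{-1})\,.
\end{equation}

We now compute $\mathcal L_{\mathbb S^2}(\gamma)$ for an arbitrary symmetric
tensor $\gamma$. On $\mathbb S^2$ let $n=y$ and $P_{ij}=\delta_{ij}-n_in_j$,
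and put
\[
\gamma_{nn}=\gamma_{ij}n_in_j\,,\quad \gamma_P=P_{ij}\gamma_{ij}\,,\quad
U=P_{ij}\,\pa_i\gamma_{jl}\,n_l\,,\quad V=P_{ij}\,\pa_l\gamma_{ij}\,n_l\,.
\]
The mean curvature of $\mathbb S^2$ in the metric $g=\delta+\gamma$ is
\[
H_g=\frac{(g^{ij}-\nu^i\nu^j)\,(P_{ij}-\Gamma^l_{ij}n_l)}{|n_i\,dy^i|_g}\,.
\]
To first order in $\gamma$, the denominator is $1-\gamma_{nn}/2$, and the
matrix $g^{ij}-\nu^i\nu^j$ is $P-P\gamma P$. Hence, to first order,
\[
H_g=2+\gamma_{nn}-\gamma_P-U+\frac V2\,,\qquad
d\sigma_g=\Big(1+\frac{\gamma_P}{2}\Big)d\sigma_{\mathrm{eucl}}\,,
\]
so that
$\mathcal L_{\mathbb S^2}(\gamma)=\int_{\mathbb S^2}(4\gamma_{nn}-2\gamma_P-4U+2V)$.
The vector field $\gamma_{jl}n_l$ has tangential divergence $U+\gamma_P$ and
normal component $\gamma_{nn}$. The divergence theorem on $\mathbb S^2$ thus
gives $\int_{\mathbb S^2}(U+\gamma_P)=2\int_{\mathbb S^2}\gamma_{nn}$, and
therefore
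\[
\mathcal L_{\mathbb S^2}(\gamma)=-2\int_{\mathbb S^2}(U-V)\,d\sigma_{\mathrm{eucl}}
=-2\int_{\mathbb S^2}(\pa_j\gamma_{jl}-\pa_l\gamma_{jj})\,n_l\,d\sigma_{\mathrm{eucl}}\,.
\]
By~\eqref{eq:adm},
$\lambda\,\mathcal L_{\mathbb S^2}(\gamma^\lambda)\to-32\pi\,\madm$.
Inserting this in~\eqref{eq:W}, we conclude that
\[
G(t)=\frac{\kappa\lambda}{4}\big(16\pi-W(\Sigma_t,g)\big)
\,\leq\,8\pi\kappa\,\madm+o(1)\,.\qedhere
\]
\end{proof}

Claim~\eqref{eq:claim} is now established, and with it Theorem~\ref{thm:RPI}.
\end{proof}

\end{document}
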